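\documentclass[amsmath,amssymb,notitlepage]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Revivals and time scales of edge-state pumping for an extended
Aubry-Andr\'e-Harper model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time needed to pump an edge state across an extended
Aubry-Andr\'e-Harper chain of $N$ sites. In the extended region, under a
transversality condition on the sweep, we derive the exact large-$N$ fidelity,
which is given by a weighted quadratic Gauss sum. When the crossing rates at
the two ends match, the transfer first becomes perfect at an explicit time
$\tau_*\propto N^2$. At $p/q$ times this value the fidelity tends to $1/q$ for
odd $p$ and to zero for even $p$. The adiabatic regime begins only at times of
order $N^3$. In the localized region we prove that any monotone sweep of
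duration $T$ shifts the mean position by $O(\ln^9T)$. Pumping then takes a time
at least $\exp(cN^{1/9})$, and any on-site or hopping control that works in
polynomial time needs a pulse area at least $cN/\ln^2N$.
\end{abstract}
\maketitle

\section{Introduction}

The Aubry-Andr\'e-Harper (AAH) chain combines a localization transition with
topological edge states. When a modulation phase is swept, an edge state can
enter a band and come out at the other end of the chain, as was observed in
waveguide arrays~\cite{Kraus}.

Liu, Ghosh and Chong~\cite{LGC} gave the hopping and on-site modulations
independent phases. They located the localization boundary and found
numerically that localization spoils the pump. Zhao, Shi, Yu and
Yi~\cite{Zhao} simulated pumping and Lyapunov control on 40 sites of this model.
Both processes worked in the extended region and were suppressed in the
localized one. However, a finite chain with nonzero hoppings has no degenerate
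levels, so a slow enough sweep is adiabatic in either region. A sharp
distinction has to concern the growth of the required time with the length $N$.

The closest work on this question uses few-level approximations.
Longhi~\cite{Longhi} found that the fidelity oscillates with the pumping time.
Liu, Lin and Gong~\cite{LLG} explained this by two-level interference between
two nonadiabatic points. They observed complete nonadiabatic transfer on 42
sites and reported a first maximum at a time proportional to $N$. A two-level
description is also used for recent optimized protocols~\cite{Volkering}.

In this work we solve the pumping problem for long chains, keeping all levels.
In the extended region, for sweeps that cross the gap edge transversally, there
are two time scales. Perfect transfer is first reached at a time of order $N^2$,
through the rephasing of about $N^{1/3}$ levels, while adiabaticity requires a
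time of order $N^3$. Thus neither the two-level picture nor the linear law for
efficient transfer persists at large $N$. In the localized region we prove that
no monotone sweep succeeds in polynomial time, and we bound the cost of control.

Several ingredients are known. A bound state driven linearly into a continuum
was solved by Demkov~\cite{Demkov}. Recapture from a continuum is studied in
Refs.~\cite{Sokolovski,Azizi}, and Azizi~\cite{Azizi} expresses it as an overlap
of two threshold packets. Gauss sums are familiar from the Talbot effect and
from revivals in a box~\cite{Berry,Aronstein}. Logarithmic spreading in static
quasiperiodic chains is also known~\cite{DT,JP}. The new steps are the
controlled reduction of the quasiperiodic pump to these solvable pieces, the
resulting fidelity law, and the spreading bound for a driven chain.

Section~\ref{model} sets up the model and the static estimates.
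Section~\ref{dynamics} states and proves the dynamical results.
Section~\ref{discussion} verifies the transversality condition in explicit cases
and describes the limits of the results. Section~\ref{conclusion} concludes.

\section{The extended AAH model}
\label{model}

Put $M=N+1$ and take the mean hopping as the energy unit. The one-particle
Hamiltonian of Ref.~\cite{Zhao} is
\begin{gather}
(H\psi)_n=a(nb)\psi_{n+1}+a(nb-b)\psi_{n-1}+V(nb)\psi_n,
\qquad \psi_0=\psi_M=0,\\
a(x)=1+\lambda\cos(2\pi x+\theta),\qquad V(x)=v\cos(2\pi x+\theta_v),\nonumber
\end{gather}
with $\lambda,v\ge0$ and $b=(\sqrt5-1)/2$. A \emph{sweep} adds $s$ (or $-s$) to
$\theta$, to $\theta_v$, or to both, with $s$ in a closed interval of length at
most $2\pi$. The last kind is called \emph{rigid}. Positive constants $c,C$ may
depend on the parameters of the sweep, but not on $N$ or on its duration.
We write $f\asymp g$ for $cg\le f\le Cg$, and $\langle f\rangle$ for the mean of
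a periodic function of $x$.

We use one property of $b$, shared by all irrationals with bounded continued
fraction. Successive visits of $nb$ mod 1 to an arc $I$ are between $c/|I|$ and
$C/|I|$ steps apart. In particular $|e^{2\pi inb}-1|\ge c/|n|$. Hence
\be
f(x+b)-f(x)=g(x)
\label{cohom}
\ee
has a smooth periodic solution for every smooth periodic $g$ of zero mean.

\subsection{Localization transition and static spreading}

Define
\be
\Theta=\theta_v-\theta+\pi b,\qquad
\Sigma=\tfrac12\left|\tfrac v2e^{i\Theta}+\lambda\right|
+\tfrac12\left|\tfrac v2e^{i\Theta}-\lambda\right| .
\ee
The \emph{extended region} is $\Sigma<1$ and the \emph{localized region} is
$\Sigma>\max(1,\lambda)$. The curve $\Sigma=1$ is the boundary found in
Ref.~\cite{LGC}. Let $z_\pm$, with $|z_+|\ge|z_-|$, be the roots of
$z^2-\frac v2e^{i\Theta}z+\lambda^2/4$. Then $|z_+|+|z_-|=\Sigma$, so
$|z_+|=(\Sigma+\sqrt{\Sigma^2-\lambda^2})/2$. By Jensen's formula,
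$\bar a=\exp\langle\ln|a|\rangle$ is the same expression with $\max(1,\lambda)$
in place of $\Sigma$. Thus $|z_+|<\bar a$ in the extended region, and
$|z_+|>\bar a>|z_-|$ in the localized one.

In the localized region, the Hamiltonian $H'$ of any segment of the chain obeys
\be
|\langle n|e^{-iH't}|m\rangle|\le C(1+|t|)^2e^{-c|n-m|},
\label{static}
\ee
uniformly on compact parameter sets. We follow the method of Ref.~\cite{DT}.
For a block of $l$ sites with offset $x$, $\det(E-H')$ is a trigonometric
polynomial of degree $l$ in $x$. The three-term recurrence shows that its top
coefficient has modulus $|z_+^{l+1}-z_-^{l+1}|/|z_+-z_-|\ge c|z_+|^l$ for every
complex $E$. By Bernstein's inequality, the determinant is at least half this
large on an arc of length $1/(2\pi l)$. Therefore such a block, with
$l\asymp|n-m|$, lies between any two distant sites $n$ and $m$.

The corner element of the Green function of this block is, up to sign, the
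product of its hoppings divided by its determinant. Equidistribution, applied to
continuous majorants of $\ln|a|$, bounds the product by $\bar a^le^{o(l)}$. The
corner element is thus $O(e^{-cl})$. Applying the resolvent identity at both
ends of the block gives $|(H'-E)^{-1}_{nm}|\le C|\im E|^{-2}e^{-c|n-m|}$.
Integration along a contour at distance $1/(1+|t|)$ from an interval containing
all the spectra gives (\ref{static}).

\subsection{Waves at a gap edge}
\label{edge}

Let $E_*$ be an edge of an open gap in the extended region. The vector
$(\psi_n,a(nb-b)\psi_{n-1})$ is propagated by $A(nb)$, where
\be
A(x)=\frac1{a(x)}\begin{pmatrix}E_*-V(x)&-1\\ a(x)^2&0\end{pmatrix}.
\ee
Let $L(y)$ be the Lyapunov exponent of $A(\cdot+iy)$. We use two known results.

(i) Near $y=0$, $L$ is even, convex and piecewise linear with slopes in
$2\pi\mathbb Z$. If it is a positive constant there, $A$ is uniformly hyperbolic,
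which is impossible at an energy in the spectrum~\cite{Avila}.

(ii) If $L$ vanishes near $y=0$, then $A$ is almost reducible~\cite{ARC}. For
Diophantine $b$, at an edge of an open gap, it is then analytically conjugate to
plus or minus a nontrivial Jordan block~\cite{Eliasson,MP}; see also
Refs.~\cite{LYZZ,DL}.

To check the hypothesis of (ii) we argue as in Ref.~\cite{JM}. The exponent of
the entire matrix $aA$ is convex in $y$ and equals $L(y)+\ln\bar a$ near $0$.
After conjugation by $\mathrm{diag}(1,e^{2\pi ix})$, $e^{-2\pi ix}aA$ tends to a
constant matrix of spectral radius $|z_+|$ as $\im x\to-\infty$. The exponent is
therefore at most $\ln|z_+|+2\pi|y|+o(1)$ for large $|y|$. A nonzero slope at $0$
would give $L(0)\le\ln(|z_+|/\bar a)<0$. So $L$ is constant near $0$, and it
vanishes by (i).

The gauge $\psi_n\to(-1)^n\psi_n$ removes the sign in (ii). We obtain a real
matrix $B(x)=\pm B(x+1)$ of constant nonzero determinant with
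\be
A(x)B(x)=B(x+b)J,\qquad J=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\label{jordan}
\ee
Let $(u,u_1)$ be the first row of $B$, normalized by $\langle u^2\rangle=1$ and
$\langle uu_1\rangle=0$. The two solutions at energy $E_*$ are $u(nb)$ and
$nu(nb)+u_1(nb)$, and
\be
\mu\equiv\det B=a(x)\,[u(x+b)u_1(x)-u(x)u_1(x+b)-u(x)u(x+b)]\ne0 .
\label{mu}
\ee
In particular $u_1\neq0$ wherever $u=0$.

\emph{Dependence on parameters.} We need $E_*$ and $B$ to be holomorphic in $s$
and smooth in $x$. Analyticity of gap edges is known~\cite{DL}. We include
the argument for $B$, which uses Moser's counterterm method~\cite{Moser}. For a
unipotent matrix $J'$, consider the map
\be
(\Lambda,Z)\mapsto\Lambda\,Z(x+b)J'Z(x)^{-1},
\label{normal}
\ee
where $\Lambda\in SL(2,\mathbb C)$ is constant and $Z(x)\in SL(2,\mathbb C)$ is
smooth and periodic with $Z(0)=1$. Inverting its derivative means solving
\[
Y(x+b)-J'Y(x)J'^{-1}+Z(x+b)^{-1}\ell\,Z(x+b)=g(x),\qquad Y(0)=0,
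\]
for traceless $Y(x)$ and $\ell$. The nonzero Fourier modes of $Y$ are determined
with a loss of three powers of the mode number. Its mean is fixed by $Y(0)=0$.
The mean of the equation then determines $\ell$, through a matrix close to the
identity when $Z$ is close to $1$. The inverse thus loses a fixed number of
derivatives, and the Nash-Moser inverse function theorem~\cite{Hamilton} applies.
Every smooth $\tilde A(x)$ near $J'$ has the form (\ref{normal}), with
$(\Lambda,Z)$ smooth in $(\tilde A,J')$. The dependence is holomorphic because
the derivative is complex linear.

Apply this to $\tilde A=B(x+b)^{-1}A_{E,s}(x)B(x)$, with $B$ frozen at a point
where (\ref{jordan}) holds. Varying $J'$ near $J$ moves $\Lambda$ in the two
directions with zero $(2,1)$ entry. Varying $E$ changes that entry at the rate
$-\langle u^2\rangle/\mu\ne0$. The implicit function theorem therefore solves
$\Lambda=1$ for $(E,J')$, which continues (\ref{jordan}) holomorphically in $s$
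or in any other parameter. For real parameters this energy stays in the spectrum
and keeps its rotation number, so it remains the same gap edge. Our
normalization fixes $B$ up to sign, so the local continuations fit together.

\emph{Long waves.} Let $\mathcal Sf$ and $\mathcal Df$ denote
$a(x)f(x+b)\pm a(x-b)f(x-b)$, and put $\mathcal L=\mathcal S+V-E_*$. These act on
smooth functions with the same periodicity or antiperiodicity as $u$. In the
frame $B$, the equation $\mathcal Lf=g$ becomes a triangular pair of equations
(\ref{cohom}). One has the source $-ug/\mu$, and the free mean of its solution
makes the other solvable. So $\mathcal Lf=g$ is solvable exactly when
$\langle ug\rangle=0$.

We already have $\mathcal Lu=0$ and $\mathcal Lu_1=-\mathcal Du$. Define $u_2$
and $u_3$ by
\[
\mathcal Lu_2=-\mathcal Du_1-(\tfrac12\mathcal S+\mu)u,\qquad
\mathcal Lu_3=-\mathcal Du_2-(\tfrac12\mathcal S+\mu)u_1-\tfrac16\mathcal Du .
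\]
The first equation is solvable by (\ref{mu}). The second is solvable because
$\mathcal D$ is antisymmetric and
$\langle u\mathcal Du_2\rangle=\langle u_1\mathcal Lu_2\rangle
=-\langle u(\frac12\mathcal S+\mu)u_1\rangle$. With $u_0=u$ and
$U(x,k)=\sum_{m=0}^3(ik)^mu_m(x)$, it follows that in the bulk
\be
(H-E_*-\mu k^2)\,U(nb,k)e^{ikn}=O(k^4)\,e^{ikn}.
\label{bloch}
\ee
For a smooth, rapidly decaying envelope $f(y)$, $y\ge0$, put
\[
(\mathcal E_hf)_n=h^{1/2}\sum_{m=0}^3h^mu_m(nb)f^{(m)}(hn).
\]
We always cut $f$ off smoothly between $y=hM/4$ and $y=hM/2$. Taylor's formula
gives, in norm,
\be
(H-E_*)\mathcal E_hf=-\mu h^2\mathcal E_hf''
-a(0)h^{1/2}[u(0)f(0)+hu_1(0)f'(0)]\,|1\rangle+O(h^{5/2}).
\label{envelope}
\ee
By equidistribution, $\|\mathcal E_hf\|\to\|f\|_{L^2}$ when $h\to0$ and
$hM\to\infty$.

\section{Influence of localization on the pumping and control times}
\label{dynamics}

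\subsection{Pumping of the edge state in the extended region}

Consider a sweep in the extended region along which a gap stays open, and let
$\xi=Mb$ mod 1. We call the sweep \emph{regular} on $[s_L,s_R]$, $s_L<s_R$, if on
this interval $u(0,s)$ vanishes only at $s_L$, $u(\xi,s)$ vanishes only at
$s_R$, and
\be
\alpha_L=-\partial_s\frac{u}{u_1}(0,s_L)>0,\qquad
\alpha_R=-\partial_s\frac{u}{u_1}(\xi,s_R)>0 .
\label{regular}
\ee
This describes the usual pump. A left edge state is absorbed by the band at
$s_L$ and a right one is emitted at $s_R$, and their inverse decay lengths
vanish linearly there. Examples are given in Sec.~\ref{examples}. We let
$N\to\infty$ with $\xi$ in a closed interval on which these conditions hold.
Quantities such as $s_R$ are evaluated at the actual value of $\xi$.

Let $s$ run from $s_L-\eta$ to $s_R+\eta$ at the rate $ds/dt=1/\tau$, with $\eta$
small and fixed. We show below that a nondegenerate eigenvector $\Phi(s)$
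connects the two edge states. The particle starts in $\Phi(s_L-\eta)$, and the
fidelity $F$ is its final probability of being in $\Phi(s_R+\eta)$. Define
\be
\beta_{L,R}=\frac{2|\mu(s_{L,R})|}{3\alpha_{L,R}},\quad
F_0=\frac{4\beta_L\beta_R}{(\beta_L+\beta_R)^2},\quad
\epsilon=\frac{\pi^3(\beta_L+\beta_R)\tau}{M^3},\quad
\tau_*=\frac{M^2}{\pi\int_{s_L}^{s_R}|\mu|\,ds}.
\ee
With $h=\tau^{-1/3}$ and $D(s)=(u_1/u)(\xi,s)-(u_1/u)(0,s)$, define also
\be
r=\frac\tau{\tau_*}-\frac{2\pi\tau}{M^3}\int_{s_L+h}^{s_R-h}|\mu|D\,ds
=\frac{\tau}{\tau_*}\left[1+O\!\left(\frac{\ln\tau}N\right)\right].
\label{r}
\ee

\emph{Main result.} For a regular sweep, whenever $\tau\to\infty$ and
$\tau/N^3\to0$,
\be
F=F_0\,\Big|\sum_{j\ge1}3\epsilon j^2e^{-\epsilon j^3}(-1)^je^{-i\pi rj^2}\Big|^2+o(1).
\label{main}
\ee
Moreover, for large $N$ and every $\tau$,
\be
1-F\le C\,(N^3/\tau)^2 .
\label{adiabatic}
\ee
These formulas have three consequences.

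(a) If $\tau/\tau_*$ is held fixed, then
\be
\frac F{F_0}\longrightarrow
\begin{cases}
1/q,&\tau/\tau_*=p/q\text{ in lowest terms, with $p$ odd},\\
0,&\text{otherwise}.
\end{cases}
\label{gauss}
\ee

(b) If $\tau/N^2\to0$, then $F\to0$. For any fixed $r_0<1$, $F\le F_0/2+o(1)$
uniformly for $\tau\le r_0\tau_*$.

(c) Fix a threshold in $(0,1)$, and let $\tau_{\rm ad}$ be the least time beyond
which $F$ always exceeds it. Then $\tau_{\rm ad}\asymp N^3$.

In a rigid sweep that carries the same zero of $u$ past both ends,
$\beta_L=\beta_R$. Hence $F_0=1$, and \emph{the transfer at $\tau_*$ is
asymptotically perfect}. The proof applies to any analytic reparametrization of
$s$ with positive derivative. Such a change rescales $\alpha_L$ and $\alpha_R$
independently, so $F_0=1$ can be arranged for every regular sweep.

In the proof we take $\mu>0$, replacing $(H,\psi)$ by $(-H,\psi^*)$ if necessary,
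and we drop overall phases. By unitarity, the error of an approximate solution
grows by at most the time integral of the norm of its residual.

\subsection{Adiabatic following of the edge level}
\label{following}

Put
\[
d(s)=M^{-1}+\mathrm{dist}(s,[s_L,s_R]),\qquad
\rho(s)=M^{-1}+\mathrm{dist}(s,\{s_L,s_R\}).
\]
We show that the level has a gap of order at least $d^2$ and varies on the scale
$\rho$. The two ends play symmetric roles, so we take $s\le(s_L+s_R)/2$. Then
$u(\xi,s)$ is bounded away from zero.

\emph{Resolvent.} Let $E=E_*+\mu k^2$ with $k$ small and $\im k\ge0$. From
$y_\pm(n)=U(nb,\pm k)e^{\pm ikn}$ form
\[
y_L=y_-(0)y_+-y_+(0)y_-,\qquad y_R=y_-(M)y_+-y_+(M)y_- ,
\]
which vanish at $0$ and $M$ respectively. By (\ref{mu}), their Wronskian on the
bond $(m,m+1)$ is $\mathcal W_m=-2i\mu k\,y_L(M)[1+O(k^2)]$. Define
\[
G_0(n,m)=y_L(\min(n,m))\,y_R(\max(n,m))/\mathcal W_m .
\]
Suppose that, with $u$ and $u_1$ evaluated at $x=0$,
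\be
\big|(u-iku_1)e^{2ikM}-(u+iku_1)\big|\ge c\,(|u|+|k|).
\label{secular}
\ee
The expression on the left equals $e^{ikM}y_L(M)/u(Mb)$ up to
$O(|k|(|u|+|k|))$. Also $|y_L(n)|\le C(|u|+|k|)e^{n\im k}$ and
$|y_R(n)|\le Ce^{(M-n)\im k}$. Hence
$|G_0(n,m)|\le C|k|^{-1}e^{-|n-m|\im k}$. By (\ref{bloch}), the kernel of
$(H-E)G_0-1$ obeys the same bound times $|k|^4$. If in addition
$|k|\asymp\im k+M^{-1}\asymp d$, a Neumann series gives
\be
\|(H-E)^{-1}\|\le Cd^{-2},\qquad \|(H-E)^{-1}-G_0\|\le C .
\label{resolvent}
\ee
We now choose a circle in the $k^2$ plane on which these conditions hold. Fix a
large constant $C_0$.

For $s\le s_L-C_0/M$, let $\kappa=u/u_1\asymp d$ and take
$|k^2+\kappa^2|=\kappa^2/2$. On this circle $e^{2ikM}$ is small and
$|u+iku_1|\ge c\kappa$, so (\ref{secular}) holds.

For $s\ge s_L-C_0/M$, put $z=kM$ and $\nu=-Mu/u_1$. The expression in
(\ref{secular}) is proportional to $ze^{iz}(\cos z+\nu z^{-1}\sin z)$. The zeros
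$z^2$ of the last factor are the eigenvalues of $-\partial_y^2$ on $[0,1]$ with
$f'(0)=\nu f(0)$ and $f(1)=0$. Either $\nu$ lies in a fixed compact range
$[-C,+\infty]$, or $1/\nu=O(1/M)$. On that range the lowest eigenvalue is bounded
below and is at most $\pi^2$, while the second exceeds $\pi^2+2c$. Take the
circle in the $z^2$ plane with diameter $[-C',\pi^2+c]$. Here $C'$ is large
enough that the circle encloses the lowest eigenvalue, and also the first circle
at $s=s_L-C_0/M$. Compactness gives (\ref{secular}).

In both cases (\ref{secular}), and hence (\ref{resolvent}), survives on the same
circle when $s$ moves in a complex disc of radius $c\rho$. Such a move changes
$\kappa$, or the vector $(Mu,u_1)$, by a small fraction of its size.

\emph{The level.} The kernel $G_0$ is meromorphic in $k^2$. By Rouch\'e's
theorem, $y_L(M)/k$ has one simple zero inside the circle. There $y_L/k$ and
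$y_R/k$ are proportional, so the residue has rank at most one. By
(\ref{resolvent}), the spectral projector $P$ of the circle is within $O(d^2)$ of
an operator of rank at most one. Thus $\mathrm{rank}\,P\le1$.

For the first circle, (\ref{envelope}) shows that
$\mathcal E_\kappa(\sqrt2e^{-y})$ is an approximate eigenvector at the center,
with residual at most $C\kappa^2(\kappa^{1/2}+e^{-c\kappa M})$. So $P$ has rank
one, and by continuity it has rank one throughout. Its real unit eigenvector
obeys
\be
\|\Phi-\mathcal E_\kappa(\sqrt2e^{-y})\|\le C(\kappa^{1/2}+e^{-c\kappa M}),
\qquad s\le s_L-C_0/M .
\label{shape}
\ee
The Neumann series also gives $|P_{nm}|\le Ce^{-c\kappa|n-m|}$ there. Hence
$\Phi(s_L-\eta)$ is exponentially localized at the left end.

\emph{The adiabatic error.} Let $E_\Phi$ be the eigenvalue and
$S=(H-E_\Phi)^{-1}(1-P)$. By (\ref{resolvent}), $E_\Phi$ stays at a distance at
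least $cd^2$ from the circle. The contour formulas for $P$ and $S$ then give
$\|P\|\le C$ and $\|S\|\le Cd^{-2}$ on the complex disc. By Cauchy's estimates,
$w=S(\partial_sP)\Phi$ satisfies
\[
\|w\|\le Cd^{-2}\rho^{-1},\qquad \|\partial_sw\|\le Cd^{-2}\rho^{-2}.
\]
Since $(H-E_\Phi)w=\partial_s\Phi$, the vector
$e^{-i\int E_\Phi dt}(\Phi+iw/\tau)$ has a residual of norm
$\tau^{-2}\|\partial_sw\|$. We integrate this with $dt=\tau\,ds$. Over the whole
sweep the error is at most $CN^3/\tau$, which proves (\ref{adiabatic}). Up to the
point $s=s_L-Rh$ it is at most
\be
C/[\tau(Rh)^3]=CR^{-3}.
\label{before}
\ee

\subsection{Release, propagation and recapture}

We now prove (\ref{main}). Its hypotheses say that $h\to0$ and $hM\to\infty$.
This limit is taken first, at a fixed large $R$.

\emph{Release.} For $|s-s_L|\le Rh$, put $\sigma=(s-s_L)/h$ and $\mu_L=\mu(s_L)$.
Consider the half-line problem
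\be
i\partial_\sigma f=-\mu_L\partial_y^2f,\qquad
\partial_yf(0,\sigma)=\alpha_L\sigma f(0,\sigma).
\label{robin}
\ee
Since $u(0,s)=-h\alpha_L\sigma u_1(0,s)+O(h^2)$, Eq.~(\ref{envelope}) shows that
$\mathcal E_hf$ has residual $o(h^2)$. The window lasts a time $2Rh^{-2}$, so the
error accumulated in it is $o(1)$.

Demkov's solution~\cite{Demkov} of (\ref{robin}) is
\be
f(y,\sigma)=\sqrt{3\beta_L/\pi}\int\zeta\,
e^{-\beta_L\zeta^3-i\mu_L\sigma\zeta^2+i\zeta y}\,d\zeta ,
\ee
along the path from $\infty e^{2\pi i/3}$ through $0$ to $+\infty$. The boundary
condition holds because, at $y=0$, the integrand times $i\zeta-\alpha_L\sigma$ is
a total derivative. Shifting the path upward shows that $f$ and its derivatives
decay exponentially in $y$. Its norm is conserved.

As $\sigma\to+\infty$, the complex ray contributes $O(\sigma^{-3/4})$ in $L^2$.
The real ray gives a free packet moving to the right, whose mirror image leaves
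$y>0$. Therefore, in $L^2$,
\be
f=i\sqrt{2/\pi}\int_0^\infty g_L(\zeta)e^{-i\mu_L\sigma\zeta^2}\sin(\zeta y)\,d\zeta+o(1),
\qquad g_L(\zeta)=\sqrt{6\beta_L}\,\zeta e^{-\beta_L\zeta^3}.
\label{out}
\ee
In particular $\|f\|=1$. The amplitude $g_L$ is \emph{real}, and this is what
allows complete recapture.

As $\sigma\to-\infty$, put $\kappa'=\alpha_L|\sigma|$. The overlap of $f$ with
the bound state $\sqrt{2\kappa'}e^{-\kappa'y}$ is
\[
\sqrt{6\beta_L\kappa'/\pi}\int\frac{\zeta}{\kappa'-i\zeta}\,
e^{-\beta_L\zeta^3+\frac32i\beta_L\kappa'\zeta^2}d\zeta .
\]
Deform the path to $\zeta=i\kappa'+te^{-i\pi/4}$, $t\le\sqrt2\kappa'$, followed
by $[\kappa',\infty)$. The second part is exponentially small. On the first, the
exponent is an imaginary constant plus
$-\frac32\beta_L\kappa't^2-\beta_Le^{-3\pi i/4}t^3$, with real part at most
$-\frac12\beta_L\kappa't^2$. By dominated convergence the modulus of the overlap
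tends to
$\sqrt{6\beta_L\kappa'/\pi}\cdot\frac12\sqrt{2\pi/(3\beta_L\kappa')}=1$.
Together with (\ref{shape}) and (\ref{before}), this shows that the true state at
$s_L+Rh$ is $\mathcal E_hf(\cdot,R)$, with an error that vanishes as
$R\to\infty$.

Approximate $g_L$ in $L^2$ by a real smooth $\tilde g_L$ with compact support in
$(0,K)$. We remove this approximation last, after $R\to\infty$. Let
$\Delta=\pi/(hM)$ and $\zeta_j=j\Delta$. By Poisson summation, replacing the
integral in (\ref{out}) by its Riemann sum adds translates of a Schwartz function
by nonzero multiples of $2hM$. These are negligible on the chain. So the state is
\be
u(nb)\sqrt{2/M}\sum_jc_j\sin\frac{\pi jn}M,\qquad
c_j=\sqrt\Delta\,\tilde g_L(\zeta_j)e^{-i\mu_LR\zeta_j^2}.
\label{modes}
\ee

\emph{Propagation.} Let $s_L+Rh\le s\le s_R-Rh$ and $0\le k\le2Kh$, with
$R\gg K$. At $x=0$ and $x=\xi$ we have $|u|\ge c\rho$. The phase shifts
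$\delta_x=\arg[U(x,k)/u(x)]$ therefore satisfy
\[
\delta_x=ku_1/u+O(k^3/\rho^3),\qquad
\partial_k\delta_x=O(1/\rho),\qquad \partial_s\delta_x=O(k/\rho^2).
\]
Since $M\rho\to\infty$, the equation $k_jM+\delta_\xi-\delta_0=\pi j$ has a
unique solution $k_j(s)$ for each $\zeta_j<K$. Put
\[
\vartheta_j(n)=k_jn-\delta_0=\pi jn/M-(1-n/M)\delta_0-(n/M)\delta_\xi .
\]
Then $|\vartheta_j-\pi jn/M|\le CK/R$ and $|\partial_s\vartheta_j|\le CKh/\rho^2$.
Expanding in powers of $\vartheta_j-\pi jn/M$ and applying Parseval's identity
to each term gives, for any coefficients $d_j$,
\be
\Big\|M^{-1/2}\sum_jd_je^{\pm i\vartheta_j}\Big\|\le C\Big(\sum_j|d_j|^2\Big)^{1/2}.
\label{bessel}
\ee
The same expansion shows that replacing $\pi jn/M$ by $\vartheta_j$ in
(\ref{modes}) costs $O(K/R)$.

Because $\langle u\,\partial_su\rangle=0$, we can solve
$\mathcal L\tilde u=\partial_su$. Take the approximate solution
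\[
\sqrt{2/M}\sum_jc_je^{-i\int(E_*+\mu k_j^2)dt}
\Big\{\im\big[U(nb,k_j)e^{i\vartheta_j}\big]
+\frac i\tau\tilde u(nb)\sin\vartheta_j\Big\}.
\]
The first term in braces vanishes at $n=0$ and $n=M$. The second cancels the
residual $i\tau^{-1}(\partial_su)\sin\vartheta_j$, up to $O(k_j/\tau)$. By
(\ref{bessel}), the terms containing $\partial_s\vartheta_j$ or $\partial_sk_j$
have norm at most $CKh/(\tau\rho^2)$. The other bulk terms, including the
remainder in (\ref{bloch}), are $O(h/\tau)$ at fixed $K$. The boundary values of
the second term are $O(\sqrt{Kh}/\tau)$ by the Cauchy-Schwarz inequality. The
accumulated error is therefore $O(K/R)+o(1)$.

The quantization condition gives
\[
k_j^2=(\pi j/M)^2(1-2D/M)+O\big(k_j^2/(M\rho)^2+k_j^4/(M\rho^3)\big).
\]
The remainder contributes $O(1/(hM))=o(1)$ to the phase
$\tau\int\mu k_j^2\,ds$. Extending the integral of the $D$ term to
$[s_L+h,s_R-h]$ changes the phase by $O(\ln R/(hM))=o(1)$.

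\emph{Recapture.} Evolve the target state backward to $s_R-Rh$. In the variables
$y=h(M-n)$ and $\sigma=(s_R-s)/h$ it obeys the complex conjugate of
(\ref{robin}), with the parameters of the right end. It therefore has the form
(\ref{modes}) with coefficients
\[
c_j'=(-1)^{j+1}\sqrt\Delta\,\tilde g_R(\zeta_j)e^{i\mu(s_R)R\zeta_j^2}.
\]
In the overlap of the two states we may replace $u(nb)^2$ by $1$. Indeed, solving
(\ref{cohom}) with $g=u^2-1$ and summing by parts bounds the difference by
$O(Kh)$. The phases containing $R$ complete the integral of $\mu(\pi j/M)^2$ to
$[s_L,s_R]$, up to $o(1)$. The total phase of mode $j$ is thus $\pi rj^2+o(1)$,
with $r$ as in (\ref{r}). Letting $R\to\infty$ and then
$\tilde g_{L,R}\to g_{L,R}$, we obtain
\[
\sqrt F=\Big|\sum_j\Delta\,g_L(\zeta_j)g_R(\zeta_j)(-1)^je^{-i\pi rj^2}\Big|+o(1).
\]
This is (\ref{main}), since
$\Delta\,g_L(\zeta_j)g_R(\zeta_j)=3\sqrt{F_0}\,\epsilon j^2e^{-\epsilon j^3}$.

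\subsection{Revivals and the adiabatic time}

The weights in (\ref{main}) sum to $1+o(1)$ and have total variation
$O(\epsilon^{1/3})$. We may therefore replace $e_j=(-1)^je^{-i\pi rj^2}$ by its
averages $\bar e$ over blocks of any fixed length $m$. Squaring and summing the
geometric series gives Weyl's bound
\be
|\bar e|^2\le\frac1{m^2}\sum_{|l|<m}\min\Big(m-|l|,\frac1{|\sin\pi rl|}\Big).
\label{weyl}
\ee
Let $r$ converge, and then let $m\to\infty$. The bound tends to $0$ if the limit
of $r$ is irrational, and to $1/q$ if it is $p/q$.

For fixed $\tau/\tau_*=p/q$ the relevant $j$ are $O(N^{1/3})$, so the correction
in (\ref{r}) is negligible and $e_j=e^{-i\pi(p+q)j^2/q}$. If $p$ is even, then
$e_{j+q}=-e_j$ and the mean is zero. If $p$ is odd, $e_j$ has period $q$. In the
squared modulus of the sum over one period only the diagonal terms survive, so
the mean has modulus $q^{-1/2}$. This proves (a).

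For (b), a limit of $r$ in $(0,1)$ is irrational or has $q\ge2$, so (\ref{weyl})
applies. If $r\to0$, a block starting at $j$ has
$|\bar e|\le1/(m|\cos\pi rj|)+o(1)$. The indices with $|\cos\pi rj|<2m^{-1/2}$
form a fraction $O(m^{-1/2})$ of every initial segment of the integers. The
weights are bounded by the decreasing sequence
$C\epsilon^{1/3}\exp(-\epsilon^{1/3}j)$, so these indices carry weight
$O(m^{-1/2})$. Hence $F\to0$. For bounded $\tau$ this follows from the finite
speed of propagation.

The upper bound in (c) follows from (\ref{adiabatic}). For the lower bound, take
any sequence $\tau_N$ with $N^2\ll\tau_N\ll N^3$. On $[\tau_N,2\tau_N]$ the
continuous function $r$ takes an even integer value, and there $F\to0$ by
(\ref{main}). So $\tau_{\rm ad}/N^3$ cannot tend to zero along any subsequence.

\subsection{Pumping and Lyapunov control in the localized region}

Let the whole sweep lie in the localized region, and let $s(t)$, $0\le t\le T$,
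be any monotone $C^1$ schedule, with $T\ge2$. We also allow an arbitrary
Hermitian control $W(t)$ made of on-site and nearest-neighbor terms. This covers
both Lyapunov schemes of Ref.~\cite{Zhao}, whatever the feedback law. With
$X=\sum_nn|n\rangle\langle n|$, every normalized solution for $H+W$ satisfies
\be
\big|\langle\psi(T)|X|\psi(T)\rangle-\langle\psi(0)|X|\psi(0)\rangle\big|
\le C\ln^9T+C\mathcal A\ln^2T,\qquad \mathcal A=\int_0^T\|W\|\,dt .
\label{driven}
\ee
The static bound (\ref{static}) alone does not imply this, since the sweep
carries the particle through resonances. We construct almost conserved position
operators and count how often one must be exchanged for another.

\emph{Almost conserved steps.} Let $H_B(x,s)$ be the Hamiltonian on the sites
$-l,\dots,l$ with offset $x$, where $l=\lceil C\ln T\rceil$. Let $\Pi$ project on
$n>0$. Inside this box define
\be
Q(x,s)=\int_{-\infty}^\infty\frac{e^{-|t|/T}}{2T}\,e^{iH_Bt}\Pi e^{-iH_Bt}dt
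=\big(1+T^2[H_B,[H_B,\,\cdot\,]]\big)^{-1}\Pi ,
\label{Q}
\ee
and set $Q=\Pi$ outside it. Then $0\le Q\le1$, and integration by parts gives
$\|[H_B,Q]\|\le1/T$. By (\ref{static}),
$\|(Q-\Pi)|{\pm l}\rangle\|\le CT^2e^{-cl}\le1/T$. So the full Hamiltonian also
satisfies $\|[H,Q]\|\le C/T$.

\emph{Counting.} By Cramer's rule, the $O(l^2)$ entries of (\ref{Q}) are ratios
of real trigonometric polynomials of degree $O(l^2)$ in $(2\pi x,s)$, with a
common positive denominator. Each entry is bounded by $1$ and has $O(l^2)$
intervals of monotonicity in $s$. Let $\omega(x,s)$ be the Hilbert-Schmidt norm
of $\partial_sQ$. It follows that
\be
\int\langle\omega\rangle\,ds\le Cl^4 .
\label{variation}
\ee
Differentiating the integral in (\ref{Q}) also gives
$\omega\le CT\sqrt l\le2^{Cl}$.

Divide the $x$ circle into $Cl^2$ equal arcs. For each $s$, the set
$\{x:\omega\le2\langle\omega\rangle\}$ has measure at least $1/2$ and $O(l^2)$
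components, so it contains one of the arcs. For an arc $I$ and an integer
$0\le k\le Cl$, consider the set $\{s:\max_{x\in I}\omega>2^k\}$. It is the
projection of a subset of a rectangle defined by one inequality of degree
$O(l^2)$. In the plane the number of components of such a set is at most a
constant times the square of the degree~\cite{Milnor}, here $O(l^4)$.

The endpoints of these projections, for all $I$ and $k$, cut the sweep into
$O(l^7)$ intervals. On each of them choose the pair $(I,k)$ with the least $k$
such that $\max_I\omega\le2^k$. This one arc satisfies
\be
\max_{x\in I}\omega(x,s)\le1+4\langle\omega\rangle(s)
\label{arc}
\ee
throughout the interval.

\emph{Position operators.} Let $m_1<m_2<\cdots$ be the sites with $m_ib\in I$
mod 1 whose boxes lie inside the chain, and put $m_0=0$. Their spacings are
$\asymp l^2$, so the boxes are well separated. With $Q_i$ the step (\ref{Q})
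centered at $m_i$, set
\[
X_I=\sum_i(m_i-m_{i-1})\,Q_i .
\]
Because the boxes are disjoint,
\[
\|X_I-X\|\le Cl^2,\qquad \|[H,X_I]\|\le Cl^2/T,\qquad
\|\partial_sX_I\|\le Cl^2\max_I\omega .
\]
Also $\|[W,X_I]\|\le Cl^2\|W\|$, since $\|[W,X]\|\le2\|W\|$. Integrate the
Heisenberg equation for $X_I$ over each interval, and use (\ref{arc}),
(\ref{variation}) and the monotonicity of $s(t)$. The changes add up to at most
$Cl^2(1+l^4+\mathcal A)$. Exchanging $X_I$ for $X$ at the ends of the $O(l^7)$
intervals costs $O(l^9)$. This proves (\ref{driven}).

Suppose now that the initial state and the target $\Phi$ lie at bounded mean
distance from the left and right ends. Then
$\langle\Phi|X^{-1}|\Phi\rangle\le C/N$. The Cauchy-Schwarz inequality gives
\be
F\le\langle\Phi|X^{-1}|\Phi\rangle\langle\psi(T)|X|\psi(T)\rangle
\le\frac CN\big(\ln^9T+\mathcal A\ln^2T\big).
\ee
Without control, or with bounded pulse area, a fixed positive fidelity therefore
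requires $T\ge\exp(cN^{1/9})$. If $T$ is polynomial in $N$, it requires
$\mathcal A\ge cN/\ln^2N$.

\section{Discussions}
\label{discussion}

\subsection{Existence of regular sweeps}
\label{examples}

\emph{Weak modulations.} Replace $(v,\lambda)$ by $(\gamma v,\gamma\lambda)$ with
$\gamma$ small, and put
\[
\Gamma(s)=\tfrac v2e^{i\theta_v}+\lambda e^{i(\theta-\pi b)} .
\]
The argument of $\Gamma$ makes one turn with nonzero derivative in three cases:
the $\theta$ sweep with $\lambda>v/2$, the $\theta_v$ sweep with $v/2>\lambda$,
and the rigid sweep with $\Gamma\ne0$. In each case there is a regular sweep for
all $\xi$ in any closed subinterval of $(0,1)$, provided $\gamma$ is small enough.

To see this, put $E=2\cos\pi b+\gamma e$ and use the frame of the free solutions
$\cos\pi x$ and $\sin\pi x$. In it $\tilde A=1+\gamma A_1+O(\gamma^2)$. Apply
(\ref{normal}) with $J'=1+\gamma\mathcal N$, where $\mathcal N$ is nilpotent. Then
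$\gamma^{-1}\ln\Lambda=\langle A_1\rangle-\mathcal N+O(\gamma)$. Up to a constant
factor, $\langle A_1\rangle$ is the symplectic unit times the matrix of the
first-order part of $H-E$ on the two free solutions. That matrix has eigenvalues
$-e\pm|\Gamma|$. So $\langle A_1\rangle$ crosses the nilpotent cone transversally
at $e=\pm|\Gamma|$, once in each half of the cone.

The implicit function theorem now gives (\ref{jordan}) at the two edges of a gap,
with opposite signs of $\mu$. Moreover
\[
u=\sqrt2\cos(\pi x+\chi)+O(\gamma),\qquad \chi=\tfrac12\arg(\pm\Gamma),
\]
and this holds also for the $s$ derivative. Thus $u(0,s)$ and $u(\xi,s)$ each
have one simple zero per cycle, at different points. By (\ref{mu}), the rate
(\ref{regular}) at either zero is
$-2\mu^{-1}(\partial_s\chi)\sin(\pi b)\,[1+O(\gamma)]$. Both rates are positive at
one of the two edges.

\emph{Strong on-site modulation.} In a rigid sweep, any simple zero of $u$ gives
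a regular sweep with $F_0=1$. One chooses the direction so that $\alpha_L>0$, and
takes $\xi$ in a small interval on the appropriate side of $0$. For $\lambda=0$,
the gap found above is open for all $0<v<2$~\cite{AJ}. Taking $\theta_v=0$, the
function $u$ is antiperiodic and is even or odd, so it vanishes at $x=1/2$ or
$x=0$. Its slope there is analytic in $v$ by Sec.~\ref{edge}, and is nonzero for
small $v$. Regular sweeps therefore exist throughout the extended phase $0<v<2$
of the ordinary AAH chain, except possibly for a discrete set of $v$.

\subsection{Finite arrays and the scope of the results}

In a waveguide array $\tau$ is proportional to the sample length. By
(\ref{main}), a relative error $o(N^{-2/3})$ in $\tau$ does not affect the
revival at $\tau_*$. The simulations of Ref.~\cite{LLG} show complete transfer at
pumping time $1300$ and almost none at $1750$. The ratio $1.35$ is close to the
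zero of (\ref{gauss}) at $4/3$. With 42 sites, this is only a consistency check.

We have not verified regularity at every point of the extended region, and we
give no rate for the $o(1)$ in (\ref{main}). The exponent $9$ in (\ref{driven})
is not claimed to be optimal. That bound also excludes sweeps which touch the
critical set $\Sigma=\lambda\ge1$. The sweeps of Ref.~\cite{Zhao} at $\lambda=2$,
$v=1$ do touch it, when $\sin\Theta=0$. At these couplings (\ref{driven}) applies
to every sweep that avoids such points, including rigid sweeps with
$\sin\Theta\ne0$, and to the control problem studied there.

\section{Conclusion}
\label{conclusion}

The localization transition separates polynomial from superpolynomial pumping
times. For regular sweeps in the extended region, the edge state is released as a
packet with real momentum amplitudes, and a mirror revival returns it to the
opposite edge. With matched rates this gives perfect transfer at
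$\tau_*=(N+1)^2/(\pi\int|\mu|\,ds)$, earlier than the adiabatic regime by a factor
of order $N$. In the localized region every monotone sweep needs a time at least
$\exp(cN^{1/9})$, and control in polynomial time needs a pulse area that grows
almost linearly with $N$.

\end{document}
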